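# Noise Enhanced Stability in Arbitrary Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise can prolong the life of a driven metastable state. The known analytical conditions for this noise enhanced stability under dichotomous driving concern piecewise linear potentials, and they do not say how large the effect can be. We treat both questions for an arbitrary piecewise smooth potential. Let $\theta$ be the noiseless crossing time of the unstable configuration. (a) Under a periodic dichotomous force with half-period at least $\theta$, noise multiplies the mean first passage time by less than 3. This constant is optimal, and for shorter half-periods no bound exists. (b) Under a random dichotomous force with switching rate $\nu$, the least upper bound of the enhancement factor, over all noise intensities and all potentials with slope smaller than the driving amplitude, is exactly $(e^{\nu\theta}-1)/(\nu\theta)$. In case (b) we also obtain in quadratures the weak-noise condition for the effect, for both the mean first passage time and the nonlinear relaxation time, with any number of smooth or sharp barriers.

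## 1. Introduction

Since the work of Kramers [1], escape from a potential well has been the standard model for the decay of metastable states in chemical kinetics, Josephson junctions and molecular transport [2]. In a static well, stronger noise normally means faster escape. When an external force repeatedly removes the barrier, the opposite can happen, and the mean lifetime with thermal noise exceeds the lifetime without it. This is noise enhanced stability (NES) [3–5].

Spagnolo, Agudov and Dubkov [6] gave conditions for NES under periodic and random dichotomous forces, for a potential made of two straight segments. For the random force they found the effect only when the metastable configuration is almost flat beyond its barrier. Here we remove the restriction on the shape of the potential. We also go beyond weak noise and find optimal bounds on the size of the effect.

Section 2 recalls the earlier results. Section 3 introduces the model and treats the periodic force, with the main result in Eq. (5). Section 4 treats the random force. Its main results are the general weak-noise coefficient (19) and the exact largest enhancement (26).

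## 2. Enhancement of Stability in Driven Systems

Dayan, Gitterman and Weiss [3] noticed in simulations of a periodically modulated cubic potential that *the escape time can grow with the noise intensity*. Mantegna and Spagnolo [4] measured the effect in a tunnel diode. Agudov and Spagnolo [5] located it in the parameter plane of a periodically driven piecewise linear potential. They also showed that, for a particle starting beyond a fixed barrier, the escape time can diverge at weak noise. No bound on the enhancement is possible for such initial states, so we start the particle at the reflecting boundary, as in [6].

For random switching, Dubkov, Agudov and Spagnolo [7] derived equations for the nonlinear relaxation time (NLRT) in any potential, and solved them for a potential with one kink. The same authors obtained the mean first passage time (MFPT) for that profile [8]. They found that its weak-noise *enhancement needs a nearly flat region beyond the barrier*, and disappears when the absorbing boundary is put at the barrier top. Later work, on Lévy noise, memristors and quantum systems, is reviewed in [9].

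The same Langevin equation describes a run-and-tumble particle. Guéneau, Majumdar and Schehr [10] found its MFPT in general potentials *without thermal noise*. With thermal noise there are results for the activated regime [11] and for a piecewise linear double well [12]. To our knowledge, neither the weak-noise NES condition for a general potential nor an optimal bound on the enhancement has been given.

Our extremal potentials use an idea from the theory of ratchets: a sawtooth rectifies a dichotomous force, and thermal noise can weaken or reverse the rectification [13].

## 3. Periodic Driving Force

### 3.1 Model and Fixed Potential

We study the overdamped motion

$$\frac{dx}{dt}=-U'(x)+a\eta(t)+\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=2q\,\delta(t-t'),\tag{1}$$

where $\xi$ is white Gaussian noise, $a>0$ and $\eta=\pm1$. The particle starts at the reflecting boundary $x=0$ and is absorbed at $x=b$. The potential is continuous, and smooth on each of finitely many closed subintervals. We call their junctions kinks.

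The drifts in the states $\eta=+1$ and $\eta=-1$ are

$$v=a-U',\qquad w=-a-U',\qquad v-w=2a .$$

We assume $\inf v>0$, so that the state $+$ is unstable, and define

$$\theta=\int_0^b\frac{dx}{v(x)} .\tag{2}$$

Unless stated otherwise, $\tau(q)$ is the MFPT for $\eta(0)=+1$. Without noise the velocity never exceeds $v$, so $\tau(0)\ge\theta$.

Two particles driven by the same $\eta(t)$ may be merged when they meet. This gives a comparison rule: *a particle starting at $x>0$ needs on average no more time to escape than one starting at $0$.*

Now freeze $\eta=+1$ and let $\sigma$ be the random passage time from $0$ to $b$. The backward equation gives $\langle\sigma\rangle=\int_0^b u\,dx$, where $qu'+vu=1$ and $u(0)=0$. Multiplying by $u$ and integrating, we get

$$\int_0^b vu^2dx=\langle\sigma\rangle-\tfrac12 q\,u(b)^2<\langle\sigma\rangle .$$

By the Cauchy–Schwarz inequality $\langle\sigma\rangle^2\le\theta\int vu^2dx$. Hence

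$$\langle\sigma\rangle<\theta\qquad\text{for all }q>0 .\tag{3}$$

We also need the tail estimate

$$P(\sigma>h\theta)\le 2^{-h},\qquad h\ge1 .\tag{4}$$

The passage time of a regular diffusion from a reflecting end is distributed as a convergent sum of independent exponential variables [14]. It suffices to prove (4) for a partial sum $S$ of $n$ terms, with means $\lambda_i$ and total mean $\mu<\theta$.

First we show that $P(S>\mu)\le1/2$. This also follows from the work of Székely and Bakirov [15]; we give a direct argument. For small $s_0>0$,

$$P(S>\mu)=\frac1{2\pi i}\int_{s_0-i\infty}^{s_0+i\infty}e^{\psi(s)}\frac{ds}{s},\qquad \psi(s)=-\sum_i\left[\ln(1-\lambda_is)+\lambda_is\right].$$

At fixed $y=\operatorname{Im}s>0$, the function $\operatorname{Im}\psi$ increases with $\operatorname{Re}s$ from $-\mu y$ to $n\pi-\mu y$. At $\operatorname{Re}s=0$ it equals $\sum_i[\arctan\lambda_iy-\lambda_iy]<0$. So the condition $\operatorname{Im}\psi=0$, with $0<y<n\pi/\mu$, defines a curve $\Gamma$ in the first quadrant, running from the saddle point $s=0$ to infinity. On $\Gamma$ we have $\psi'\neq0$, so $e^\psi$ falls monotonically from 1 to 0.

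Deform the contour onto $\Gamma$ and its mirror image, passing the pole on its right. An integration by parts gives

$$P(S>\mu)=\frac1\pi\int_\Gamma\arg s\;d(-e^{\psi})\le\frac12 .$$

The density of $S$ is a convolution of log-concave densities, so its tail is log-concave. Therefore $P(S>h\theta)\le P(S>\theta)^h\le2^{-h}$, which proves (4).

### 3.2 Slow Dichotomous Driving

Let $\eta(t)$ be a square wave with half-period $H$, equal to $+1$ on $[0,H)$. Suppose $h=H/\theta\ge1$, so that $\tau(0)=\theta$.

Put $\Pi=P(\sigma>H)<1$. By the comparison rule, in each period the particle escapes with probability at least $1-\Pi$, so $\tau(q)$ is finite. The same rule gives

$$\tau(q)\le\langle\min(\sigma,H)\rangle+\Pi\,[H+\tau(q)] .$$

Inserting (3) and (4), we obtain, *for every potential and every noise intensity,*

$$\frac{\tau(q)}{\tau(0)}<1+\frac{1+h}{2^h-1}\le3 .\tag{5}$$

*The constant 3 cannot be lowered.* Take $U'=a/2$ and $b=aH/2$, so that $h=1$. With $D(t)=\int_0^t(a\eta-a/2)\,dt'$ and a standard Wiener process $W$, the reflected trajectory is

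$$x(t)=\max_{0\le t'\le t}\left\{D(t)-D(t')+\sqrt{2q}\,[W(t)-W(t')]\right\}.\tag{6}$$

Here $D(t)-D(t')\le aH/2$, with equality only for $t'=2nH$ and $t=(2n+1)H$.

Let $n_*$ be the first $n\ge0$ for which $W((2n+1)H)\ge W(2nH)$. It is geometric with mean 1. Fix a path of $W$ and a time $t_0<(2n_*+1)H$. The increment of $W$ is negative near every point of equality with $t\le t_0$. So for small $q$ the particle is not absorbed before $t_0$. Fatou's lemma yields

$$\liminf_{q\to0}\tau(q)\ge H\langle2n_*+1\rangle=3\theta .$$

The argument is unchanged if $b$ is reduced by $o(\sqrt q)$. The constant is therefore also approached with $h>1$.

### 3.3 Fast Dichotomous Driving

Now fix any $H<\theta$. Start from $U'=a/2$ on an interval of length $b_0=a\theta/2$. Choose $N$ equally spaced points that divide it into parts shorter than $aH/8$. On a segment of small width $\delta$ at each point, replace the slope by $U'=-2a$. Lengthen the interval by $O(\delta)$ to keep $\theta$ fixed.

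On these segments $w>0$, so a noiseless particle cannot cross them backwards. In each unstable half-period it advances by at least $aH/2$, and so it passes a new segment or escapes. Thus $\tau(0)\le2H(N+1)$ for all small $\delta$.

Next take any time $t$. Without the segments, Eq. (6) shows that the probability of staying below $b_0>aH/2$ up to time $t$ exceeds $3/4$ for small enough $q$. Fix such a $q$ and let $\delta\to0$. The time spent in the segments tends to zero in probability. By Girsanov's theorem, their effect on the survival probability vanishes. Hence $\tau(q)\ge t/2$ for small $\delta$.

Since $t$ is arbitrary, *for every $H<\theta$ the ratio $\tau(q)/\tau(0)$ is unbounded over potentials and noise intensities.*

## 4. Random Dichotomous Force

### 4.1 Mean First Passage Time

From now on $\eta(t)$ is a Markov process with switching rate $\nu$. For $q>0$ the MFPT is finite.

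Suppose that the first switching occurs before escape. The state $-$ then lasts $1/\nu$ on average, and by the comparison rule the remaining mean time is at most $\tau(q)$. With $\chi=\langle e^{-\nu\sigma}\rangle$, this event has probability $1-\chi$. The mean time until switching or escape is $(1-\chi)/\nu$. Therefore

$$\tau(q)\le\frac{1-\chi}{\nu}+(1-\chi)\left[\frac1\nu+\tau(q)\right].$$

This is the renewal relation for resetting with a refractory period [16], used here as an inequality. Jensen's inequality and (3) give $\chi>e^{-\nu\theta}$. So, *for every potential and every noise intensity,*

$$\tau(q)<\frac2\nu\left(e^{\nu\theta}-1\right).\tag{7}$$

We show in Section 4.4 that (7) is optimal.

### 4.2 Nonlinear Relaxation Time and the Weak-Noise Limit

In this subsection $\tau(q)$ is the mean time spent in $[0,\ell)$ before absorption, and $\eta(0)=-1$ with probability $p$. The choice $\ell=b$ gives the MFPT, and $\ell<b$ gives the NLRT. If $w\ge\text{const}>0$ from some point before $b$ onwards, returns from $b$ to $\ell$ are exponentially unlikely in $1/q$. Moving $b$ to infinity, as in [6,7], then changes nothing below.

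We write $g$ for the indicator of $[0,\ell)$. Subscripts $l,r$ denote left and right limits, and $[\varphi]=\varphi_r-\varphi_l$.

Assume that the zeros of $w$ are simple, and that its one-sided limits at the kinks and at $0$ and $b$ are nonzero. We use the following terms.

- A *bottom* is a point where $w$ changes from positive to negative. The point $0$ counts as a bottom if $w(0)<0$.
- A *top* is a point where $w$ changes from negative to positive. The point $b$ counts as a top if $w(b)<0$.
- A bottom or top is *smooth* if $w$ vanishes there, and *sharp* otherwise.

We assume that $\ell$ is not a bottom.

Let $\rho_\pm\ge0$ be the time-integrated densities in the two states, and $j$ the time-integrated current in the state $-$. The total current equals 1. The Fokker–Planck equations, integrated over time as in [6,7], become

$$q\rho_+'=v\rho_+-(1-j),\qquad q\rho_-'=w\rho_--j,\qquad j'=\nu(\rho_+-\rho_-),\tag{8}$$

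with $j(0)=p$ and $\rho_\pm(b)=0$. Then $\tau(q)=\int g(\rho_++\rho_-)\,dx$.

**The noiseless problem.** Let $T_\pm(x)$ be the noiseless residence times from the point $x$ (cf. [10]). Put $u_\pm=-T_\pm'$ and $\Delta=T_--T_+$. Let $r_\pm$ and $J$ be the noiseless counterparts of $\rho_\pm$ and $j$. They obey

$$vu_+=g+\nu\Delta,\qquad wu_-=g-\nu\Delta,\qquad\Delta'=u_+-u_-,\tag{9}$$

$$vr_+=1-J,\qquad wr_-=J,\qquad J'=\nu(r_+-r_-).\tag{10}$$

At a bottom, a particle in the state $-$ waits for the next switching, so $\nu\Delta=g$ there. At a top, $J=0$. In addition, $\Delta(b)=0$ if $w(b)>0$, and $J(0)=p$ if $w(0)>0$. The function $\Delta$ can jump only at tops, and $J$ only at bottoms. We set $\Delta(b+)=0$, $J(0-)=p$ and $u_\pm(0-)=0$. Then

$$\tau(0)=\int_0^bu_+dx+p\,\Delta(0).$$

On each maximal interval where $w$ keeps its sign, the drift $w$ runs from an end $x_T$, where $J$ is prescribed, to an end $x_B$, where $\Delta$ is prescribed. With $\Phi(y,x)=\nu\int_y^x(1/v+1/w)\,dx'$,

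$$\begin{aligned}\Delta(x)&=\Delta(x_B)\,e^{\Phi(x_B,x)}+\int_{x_B}^x g\left(\frac1v-\frac1w\right)e^{\Phi(y,x)}dy,\\ J(x)&=J(x_T)\,e^{-\Phi(x_T,x)}+\int_{x_T}^x\frac{\nu}{v}\,e^{-\Phi(y,x)}dy .\end{aligned}\tag{11}$$

Let $t$ be the signed distance from a zero of $w$. The equation for $J$ at a smooth top, and that for $\nu\Delta-g$ at a smooth bottom, have the form $tY'+\alpha(t)Y=t\,m(t)$, with smooth coefficients and $\alpha(0)=\nu/|w'|>0$. The only bounded solution is

$$Y(t)=t\int_0^1\zeta^{\alpha(0)}e^{\gamma(\zeta t)-\gamma(t)}m(\zeta t)\,d\zeta,\qquad\gamma'=\frac{\alpha(t)-\alpha(0)}{t}.\tag{12}$$

Thus $r_-$ is smooth at smooth tops, and $u_-$ is smooth at smooth bottoms.

In the two opposite cases, (11) shows that $J$ at a smooth bottom, and $\nu\Delta-g$ at a smooth top, are $O(|t|^\kappa)$ for some $\kappa>0$. So $r_-$ and $u_-$ are integrable. Moreover, $\Delta$ is continuous at a smooth top unless that top is $\ell$, where $[\Delta]=-1/\nu$.

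**An exact identity.** Equations (8) and (9) give

$$g(\rho_++\rho_-)=\rho_+(vu_+-\nu\Delta)+\rho_-(wu_-+\nu\Delta)=u_+-(j\Delta)'+q(\rho_+'u_++\rho_-'u_-).$$

Integrating, we find for every $q>0$

$$\frac{\tau(q)-\tau(0)}q=\int_0^b(\rho_+'u_++\rho_-'u_-)\,dx+\sum_{\rm tops}\frac jq\,[\Delta].\tag{13}$$

It remains to take the limit of the right-hand side.

**Convergence of the densities.** Below, "bounded" means uniformly as $q\to0$. By (7), the integrals $\int\rho_\pm dx$ are bounded. By (8), so are $j$ and $q\rho_\pm$.

If $q\varphi'=w\varphi-m$ on an interval where $w\ne0$, then

$$\varphi(x)=\varphi(x_1)\,e^{-\frac1q\int_x^{x_1}w}+\frac1q\int_x^{x_1}m(y)\,e^{-\frac1q\int_x^yw}dy .\tag{14}$$

We always take $x_1$ downstream of $x$, that is, in the direction of the drift. For bounded $m$ the last term is bounded. If $\varphi(x_1)=O(1/q)$, the first term is negligible at any fixed distance from $x_1$.

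Formula (14), with $v$ in place of $w$ and $x_1=b$, shows that $\rho_+$ is bounded. Applied to $\rho_-$, it gives a bound near every point from which the drift $w$ leads away on at least one side. At a kink where $w$ keeps its sign, continuity and (14) extend this bound to the upstream side. Near $b$ we use $\rho_-(b)=0$.

Near a smooth top, differentiating (8) shows that $\varphi=\rho_-^{(n)}$ satisfies

$$q\varphi''-w\varphi'-\left(\nu+(n+1)w'\right)\varphi=-\nu\rho_+^{(n)}+\text{terms with lower derivatives of }\rho_- .\tag{15}$$

Since $w'>0$, the maximum principle with $n=0$ bounds $\rho_-$ there. Thus $\rho_-$ is bounded, and $j$ is uniformly Lipschitz, outside any neighbourhood of the bottoms.

Let $\tilde J$ be a limit of $j$ along a sequence $q\to0$. By (14), $\rho_+\to(1-\tilde J)/v$ and $\rho_-\to\tilde J/w$, where at a kink each drift is evaluated on its downstream side. So $\tilde J$ solves (10). It also vanishes at every top:

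- At a smooth top, $\tilde J/w$ is bounded.
- At an interior sharp top, $\rho_-$ tends to both $\tilde J/w_l$ and $\tilde J/w_r$, and $w_l<0<w_r$.
- At $b$, we have $\rho_-(b)=0$.

If $w(0)>0$, then also $\tilde J(0)=p$. Hence $\tilde J=J$. Therefore $j\to J$ and $\rho_\pm\to r_\pm$ away from the bottoms, as $q\to0$ along any sequence.

**Smooth tops.** Suppose that $\rho_\pm$ are bounded in $C^{n-1}$ near the top. Then $j$ is bounded in $C^n$. The functions $\rho_\pm^{(n)}$ are $O(1/q)$ and obey first-order equations of the kind solved in (14), with bounded $m$. So $\rho_+^{(n)}$ is bounded on a smaller interval, and $\rho_-^{(n)}$ is bounded at its two ends. The maximum principle for (15) then bounds $\rho_-^{(n)}$ inside.

Taking $n=1,2$, we conclude that $\rho_-'\to r_-'$ uniformly near the top. Since $u_-$ is integrable, $\int\rho_-'u_-dx\to\int r_-'u_-dx$ over such an interval. At the top itself, $j/q=-\rho_-'\to-r_-'$.

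**Sharp tops.** At every sharp top or bottom define

$$c=\left.\frac1{2a|w|}\right|_{\text{side where }w<0}-\left.\frac1{vw}\right|_{\text{side where }w>0},\tag{16}$$

omitting the second term at $0$ and at $b$.

Put $x=x_T+q\zeta$ near a sharp top. There $j\to0$ and $\rho_-\to0$. By (14), $\rho_+\to1/v_r$ for $\zeta>0$, and

$$\rho_+\to\frac1{v_l}+\left(\frac1{v_r}-\frac1{v_l}\right)e^{v_l\zeta}\qquad\text{for }\zeta<0 .$$

Apply (14) on each side to $\varphi=\rho_-'$, for which $m=\nu(\rho_+-\rho_-)-w'\rho_-$. Using $v_l+|w_l|=2a$, we get

$$\varphi_r\to\frac{\nu}{v_rw_r},\qquad\varphi_l\to-\frac\nu{2a}\left(\frac1{|w_l|}+\frac1{v_r}\right).$$

At the top, $j=w_l\rho_--q\varphi_l=w_r\rho_--q\varphi_r$. Eliminating $\rho_-$ gives

$$\frac jq=\frac{w_l\varphi_r-w_r\varphi_l}{w_r-w_l}\to\nu\left(\frac1{2a|w_l|}-\frac1{v_rw_r}\right)=\nu c .\tag{17}$$

At $x_T=b$, the quantity $1/v_r$ is replaced by $0$, and $j=-q\varphi_l$. This again gives $j/q\to\nu c$.

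**Bottoms.** We integrate the integral in (13) by parts, except for the term $\rho_-'u_-$ near the smooth tops. It becomes $-\int\rho_+du_+-\int\rho_-du_-$, including the jumps of $u_\pm$. Away from the bottoms we may replace $\rho_\pm$ by $r_\pm$ in the limit.

By the last equation in (8), the mass of $\rho_-$ that concentrates at a bottom is $-[J]/\nu$. At a smooth bottom this mass is zero and $u_-'$ is continuous, so no extra term arises.

At a sharp bottom, (14) shows that $\rho_-$ is a bounded function plus the layer $\rho_-(x_B)\exp\left(\frac1q\int_{x_B}^xw\right)$. Hence $q\rho_-(x_B)\to\Lambda$, where

$$\nu\Lambda\left(\frac1{w_l}+\frac1{|w_r|}\right)=-[J].$$

The layer has mass $\Lambda/w_l$ on the left and $\Lambda/|w_r|$ on the right. For $\zeta>0$ we have $j(x_B+q\zeta)\to J_r+\nu\Lambda e^{-|w_r|\zeta}/|w_r|$. Then (14) gives

$$\rho_+(x_B)\to(r_+)_r-\frac{\nu\Lambda}{2a|w_r|}.$$

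By (9), on both sides of the bottom $u_-=0$, $u_+=2g/v$ and $u_-'=-\nu u_+/w$. The shift of $\rho_+$ and the two masses therefore add

$$2g\nu\Lambda\left\{\frac1{2a|w_r|}\left(\frac1{v_r}-\frac1{v_l}\right)+\frac1{v_lw_l^2}-\frac1{v_rw_r^2}\right\}=2gc\,[J].\tag{18}$$

Here we used $v_l=2a+w_l$ and $v_r=2a-|w_r|$. At $x_B=0$ the terms with subscript $l$ are absent, and the result is the same.

**The condition for NES.** Collecting the limits, we have proved that $\tau(q)=\tau(0)+Kq+o(q)$, with

$$\boxed{K=-\int r_+du_+-\int r_-du_-+\nu\sum_{\substack{\rm sharp\\ \rm tops}}c\,[\Delta]+2\sum_{\substack{\rm sharp\\ \rm bottoms}}g\,c\,[J]+K_\ell }\tag{19}$$

Here $K_\ell=r_-'(\ell)/\nu$ if $\ell$ is a smooth top, and $K_\ell=0$ otherwise. The integrals are taken over $[0,b)$ with two conventions.

- Each jump of $u_\pm$, including the one at $0$, is multiplied by the value of $r_\pm$ on the downstream side for that state. At a sharp top $r_-=0$, and at a bottom $u_-$ has no jump.
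- On a small interval around a smooth top, $\int r_-du_-$ means the increment of $r_-u_-$ across the interval minus $\int r_-'u_-dx$.

All quantities in (19) are given by the quadratures (11). *Weak noise enhances the stability if $K>0$ and reduces it if $K<0$.*

### 4.3 Particular Potential Profiles

**One kink.** Take the potential of [6], with $U'=0$ for $x<L$ and $U'=-k<-a$ for $x>L$. Put $\beta=a/k$ and $z=\nu L/a$. On $(0,L)$ we have $\nu\Delta=1+2\nu x/a$ and $J=-\nu(L-x)/a$.

For $\ell=L$, the interior of $(0,L)$, the wall and the kink contribute in turn

$$a^2K=-2z(1+z)-(2+3z+p)+\left\{\frac{2\beta(1+z)}{1+\beta}-(1+2z)\frac{1-3\beta^2}{2(1-\beta^2)}\right\}.\tag{20}$$

For $p=1/2$ this equals

$$\frac{\beta(2-\beta)}{1-\beta^2}-3+2z\left(\frac\beta{1-\beta^2}-3\right)-2z^2,$$

which is the NLRT coefficient of [6].

For $\ell=b$, put $s=2\nu k(b-L)/(k^2-a^2)$ and $E=1-e^{-s}$. Formula (19) then adds to (20) the terms

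$$-\frac{\beta^2(1+\beta E)}{(1+\beta)^2}+\frac{\beta E\,(1-3\beta^2-2\beta^3)}{2(1-\beta^2)}+\frac{\beta^3(1+\beta^2)\,se^{-s}}{(1+\beta)(1-\beta^2)} .$$

For $p=0$ the sum is the MFPT coefficient of [6,8]. Both published conditions are thus special cases of (19).

**A smooth barrier.** Let $U$ be smooth, with $w<0$ on $[0,L)$ and $w>0$ on $(L,b]$. Take $\ell=b$ and $p=0$, and let $\nu\to0$.

By (11) and (12), the following limits hold in $C^1$:

$$r_+\to\frac1v,\qquad\frac{r_-}\nu\to R(x)=\frac1{w(x)}\int_L^x\frac{dy}{v(y)} .$$

The function $\nu\Delta$ stays bounded, and tends to 1 for $x<L$ and to 0 for $x>L$. Hence $u_+$ tends to $2/v$ on the left and to $1/v$ on the right. The function $\nu u_-$ is nonnegative and tends to zero away from $L$. Its integral is $1+\nu\int u_+dx\to1$, so it concentrates at $L$.

The wall term $2c[J]$ is $O(\nu)$. Integrating (19) by parts, and using $v(L)=2a$, we find

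$$K\to-\frac1{v(0)^2}-\frac1{2v(b)^2}+\frac1{8a^2}+R'(L),\qquad R'(L)=-\frac1{8a^2}+\frac{U'''(L)}{4aU''(L)^2}.$$

So *NES occurs at slow switching and weak noise if*

$$\frac{U'''(L)}{4a\,U''(L)^2}>\frac1{[a-U'(0)]^2}+\frac1{2[a-U'(b)]^2},\tag{21}$$

and it is absent in this regime if the strict inequality is reversed. The barrier must be sufficiently skewed, with its gentler side facing outwards. In particular, a cubic barrier with $U'''<0$ gives no enhancement in this regime.

### 4.4 The Largest Enhancement

We return to the MFPT with $\eta(0)=+1$, and consider potentials with $\sup|U'|<a$. The metastable configuration then rises all the way to the absorbing boundary, so there is no region beyond a barrier.

With $y=\nu\Delta-1$, Eq. (9) reads

$$y'=\nu\left(\frac{2+y}v-\frac y{|w|}\right),\qquad y(0)=0,\qquad\tau(0)=\int_0^b\frac{2+y}v\,dx .\tag{22}$$

Since $y\ge0$, we have $\tau(0)\ge2\theta$. Together with (7), this gives

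$$\frac{\tau(q)}{\tau(0)}<\frac{e^{\nu\theta}-1}{\nu\theta}.\tag{23}$$

To approach this bound, let $U'$ be a step function of period $b/N$ with a fixed profile. An overbar denotes the average over one period. If $1/v$ and $1/|w|$ in (22) are replaced by constants $A$ and $B$, the solution gives the time

$$\Theta(A,B)=2Ab+2\nu A^2\int_0^b(b-x)\,e^{\nu(A-B)x}dx .\tag{24}$$

For a linear differential system with bounded, rapidly oscillating coefficients, the fundamental matrix converges uniformly to that of the averaged system. We apply this standard fact twice as $N\to\infty$.

- For $q=0$, Eq. (22) is linear in $1/v$ and $1/|w|$, so these are the quantities that are averaged.
- For $q>0$, the backward equations $qT_\pm''+(\pm a-U')T_\pm'+\nu(T_\mp-T_\pm)=-1$, with $T_\pm'(0)=T_\pm(b)=0$, are linear in $U'$. The averaged boundary problem is uniquely solvable by the maximum principle. So $\tau(q)$ tends to the MFPT in the linear potential of slope $\overline{U'}$.

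Applying Section 4.2 to that linear potential, we obtain

$$\lim_{N\to\infty}\tau(0)=\Theta\left(\overline{1/v},\ \overline{1/|w|}\right),\qquad\lim_{q\to0}\lim_{N\to\infty}\tau(q)=\Theta\left(1/\overline v,\ 1/\overline{|w|}\right).\tag{25}$$

Fix $a$, $\nu$ and $\theta$. Take $v=\epsilon a$ on a fraction $1-\phi$ of each period, and $|w|=\phi^2a$ on the rest. Choose $b=\theta\big/\,\overline{1/v}$, so that (2) holds for every $N$.

As $\phi\to0$, we have $\overline{1/|w|}\to\infty$, and the first limit in (25) tends to $2\theta$. Meanwhile $\overline v\to\epsilon a$, $\overline{|w|}\to(2-\epsilon)a$ and $b\to\epsilon a\theta$. Letting next $\epsilon\to0$, the second limit tends to

$$2\theta+2\nu\int_0^\theta(\theta-t)\,e^{\nu t}dt=\frac2\nu\left(e^{\nu\theta}-1\right).$$

Thus (7) and (23) are both optimal. *For any given $a$, $\nu$ and $\theta$,*

$$\boxed{\ \sup\frac{\tau(q)}{\tau(0)}=\frac{e^{\nu\theta}-1}{\nu\theta}\ }\tag{26}$$

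*where the supremum is over all $q>0$ and all intervals and potentials with $\sup|U'|<a$ and crossing time $\theta$.* If steeper descents $U'\le-a$ are allowed, (7) still holds and $\tau(0)\ge\theta$. The supremum then lies between (26) and twice that value.

The mechanism is as follows. Without noise, the narrow segments stop the backward motion, so the particle keeps the ground it has gained. Weak noise makes them transparent, and each switching then sends the particle back to the wall.

**Gentle slopes.** An unbounded enhancement does not need nearly flat segments in either configuration. Fix any $0<\epsilon<1$. Take $U'=-\epsilon a$ on a fraction $\phi$ of the period and $U'=\epsilon a/2$ on the rest. At $\phi=1/3$ we have $\overline{U'}=0$, while

$$\overline{1/v}-\overline{1/|w|}=\frac{2\epsilon}{3a}\left(\frac1{1-\epsilon^2/4}-\frac1{1-\epsilon^2}\right)<0 .$$

For $\phi$ slightly below $1/3$ this difference is still negative, but $\overline{U'}>0$, so that $1/\overline v>1/\overline{|w|}$. By (24), the first limit in (25) then grows linearly with $b$, and the second grows exponentially. Hence *the enhancement factor is unbounded even among potentials with $|U'|\le\epsilon a$, however small $\epsilon$ is.*

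## 5. Conclusion

We have extended the theory of NES under dichotomous driving from piecewise linear to piecewise smooth potentials of arbitrary shape. For a periodic force there is a threshold at the half-period $H=\theta$. At or above it noise can at most triple the escape time, and below it the enhancement is unbounded.

For a random force, Eq. (19) gives the weak-noise coefficient of the MFPT and of the NLRT. It contains the conditions of [6] as special cases, and for a smooth barrier at slow switching it reduces to the skewness condition (21). Equation (26) gives the exact largest enhancement for potentials with slope smaller than the driving amplitude. The need for a flat region beyond the barrier, found in [6,8], is therefore a property of the potential studied there. In general the effect can be exponentially large with no such region.

We have not treated sinusoidal driving or degenerate zeros of $w$. For random driving with descents steeper than the driving amplitude, the largest enhancement factor is determined here only within a factor of two.
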